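\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\allowdisplaybreaks

\begin{document}

\title[Infinitely many limit cycles in regularizations]{Infinitely many limit cycles in Sotomayor--Teixeira regularizations of piecewise linear vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is no uniform bound for the number of limit cycles in Sotomayor--Teixeira regularizations of planar piecewise linear vector fields, which answers an open question. We give a piecewise linear center and a monotonic transition function whose regularization has infinitely many hyperbolic limit cycles, for every value of the regularization parameter. The function can be chosen so that any prescribed finite set of periodic orbits of the center produces limit cycles as well. For piecewise linear invisible fold-fold singularities of crossing type we obtain an explicit dichotomy: either no regularization has limit cycles near the singularity, or some have infinitely many. Finally, we show that $2$ is the least degree of a regularization for which a codimension $1$ non-smooth focus produces arbitrarily many large limit cycles.
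\end{abstract}

\maketitle

\section{Introduction and statement of the problem}

A planar piecewise linear (PWL) vector field with one switching line has a uniformly bounded number of crossing limit cycles \cite{CFN}. It is natural to ask whether a bound survives when the discontinuity is smoothed. The standard smoothing is the Sotomayor--Teixeira (ST) regularization \cite{ST}. It interpolates linearly between the two vector fields across a stripe of width $2\e$, by means of a monotonic transition function $\varphi$.

Near an invisible fold-fold singularity of crossing type, ST regularizations with two limit cycles were found in \cite{BLS,KH}. Arbitrarily many limit cycles have since been obtained in three settings, each of which enlarges the class of ST-regularized PWL vector fields.
\begin{itemize}
\item Huzak and Kristiansen \cite{HK1} use a piecewise \emph{quadratic} vector field.
\item De Maesschalck, Huzak and Perez \cite{DHP} use \emph{non-linear} regularizations, of degree $2$ for a PWL center and of degree at least $4$ for a PWL focus.
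\item Huzak and Perez \cite{HP} use \emph{non-monotonic} transition functions.
\end{itemize}
In each of these results the transition function depends on the required number of limit cycles, and a breaking parameter is adjusted as a function of $\e$.

Whether a uniform bound exists for ST regularizations of PWL vector fields is stated as an open problem in \cite{HP} and in \cite{HKPS}. The cyclicity results in this class give the bound $2$ for sliding cycles whose slow divergence integral is not identically zero \cite{HK2,HKPS}.

We show that there is no bound. Our basic example is the PWL center $\dot x=y-|x|$, $\dot y=-\operatorname{sgn}x$, whose ST regularization is
\begin{equation}\label{eq-example}
\dot x=y-x\,\varphi(x/\e),\qquad \dot y=-\varphi(x/\e).
\end{equation}
For a suitable monotonic $\varphi$, system \eqref{eq-example} has infinitely many hyperbolic limit cycles for every $\e>0$ (Theorem \ref{thm-A}). The same is true, for all small $\e$, for an open and dense set of PWL non-smooth foci (Theorem \ref{thm-B}). Thus the two existence theorems of \cite[Section 2.3]{DHP} hold in degree $1$, with one transition function, without a breaking parameter, and with infinitely many limit cycles in place of $k+1$.

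Let us explain the mechanism, which does not involve canards. With $x=\e u$ and time rescaled by $\sqrt\e$, system \eqref{eq-example} becomes
\[
\ddot u+\sqrt\e\,\big(u\varphi(u)\big)'\,\dot u+\varphi(u)=0 .
\]
If $\varphi(u)=u$ near $0$, the origin is a center for all $\e$. Monotonicity is an open condition on compact subsets of $(-1,1)$, so we may add small bumps to $\varphi$. A bump placed just beyond the turning point of a periodic orbit creates a limit cycle and does not affect the orbits inside. Hence the operation can be repeated infinitely often. Smooth Li\'enard equations with many limit cycles are classical \cite{Zhang}, and this scaling and its first Melnikov function were used near fold-fold singularities in \cite{BLS,KH}. What has to be shown here is that the damping and the restoring force, which are tied to the same function $\varphi$, leave enough freedom, and for all $\e$ at once.

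These limit cycles shrink to the singularity as $\e\to0$. In \cite{DHP} the center also produces \emph{large} limit cycles, which do not shrink. We obtain these for \eqref{eq-example} too, by making the passage across the stripe equal to the identity up to a high order in $\e$ and prescribing the next term. For this we use a group of truncated transition maps, in the spirit of Brudnyi's work on the center problem \cite{Br}, and an accessibility argument adapted from control theory \cite{Kr,SJ}. For the focus, large limit cycles were left open in \cite[Section 5.5]{DHP}. We settle this case in Theorem \ref{thm-D}, using the criterion proved in that paper.

The paper is organized as follows. Section \ref{sec-prelim} contains the definitions, a normal form and the statements. In Section \ref{sec-lienard} we construct infinitely many limit cycles in a Li\'enard model, and in Section \ref{sec-small} we deduce Theorems \ref{thm-B} and \ref{thm-C}. Theorem \ref{thm-A} is proved in Section \ref{sec-center} and Theorem \ref{thm-D} in Section \ref{sec-focus}. Smooth means $C^\infty$, and a limit cycle is an isolated periodic orbit.

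\section{Preliminary definitions and results}\label{sec-prelim}

\subsection{Piecewise smooth vector fields and regularizations}

We write $Z=(X,Y)$ for the vector field equal to $X=(X_1,X_2)$ in $\{x>0\}$ and to $Y=(Y_1,Y_2)$ in $\{x<0\}$, where $X$ and $Y$ are smooth. It is PWL if $X$ and $Y$ are affine. A \emph{monotonic transition function} is a smooth $\varphi:\R\to\R$ with $\varphi(u)=\operatorname{sgn}u$ for $|u|\ge1$ and $\varphi'>0$ on $(-1,1)$. The ST regularization of $Z$ is
\[
Z^\varphi_\e=\frac{1+\varphi(x/\e)}{2}\,X+\frac{1-\varphi(x/\e)}{2}\,Y,\qquad \e>0 .
\]
We call $\{|x|<\e\}$ the \emph{stripe}.

More generally, a \emph{continuous combination} is a smooth family $\widetilde Z(\lambda,x,y)$ equal to $X$ for $\lambda=1$ and to $Y$ for $\lambda=-1$. Its \emph{degree} is its degree in $\lambda$, and its regularization is obtained by putting $\lambda=\varphi(x/\e)$, see \cite{DHP}. Degree $1$ gives the ST regularization.

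\subsection{Invisible fold-fold singularities}\label{sec-normal}

The origin is an \emph{invisible fold-fold of crossing type} if, at the origin,
\[
X_1=Y_1=0,\qquad X_2\,\partial_yX_1<0<Y_2\,\partial_yY_1,\qquad \partial_yX_1\,\partial_yY_1>0 .
\]
After a reflection in $y$ we may assume that $b_+=\partial_yX_1(0)$ and $b_-=\partial_yY_1(0)$ are positive. For small $y>0$, the forward orbit of $X$ and the backward orbit of $Y$ through $(0,y)$ return to $\{x=0\}$ at heights $\xi_X(y)$ and $\xi_Y(y)$. The singularity is a \emph{non-smooth center} if $\xi_X=\xi_Y$. It is a \emph{codimension $1$ non-smooth focus} (type II$_2$) if $\xi_X-\xi_Y$ vanishes to order exactly $2$ at $0$.

Put $\theta=(1+\varphi)/2$ and $\hat\theta=\theta b_+/(\theta b_++(1-\theta)b_-)$. Then $Z^\varphi_\e$ is a positive multiple of $\hat\theta X/b_++(1-\hat\theta)Y/b_-$, and $\theta\mapsto\hat\theta$ is an increasing diffeomorphism of $[0,1]$. Set
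\[
c_+=-X_2(0)/b_+>0,\qquad c_-=Y_2(0)/b_->0,\qquad p=\hat\theta c_+-(1-\hat\theta)c_- .
\]
Choosing $\varphi$ amounts to choosing a \emph{profile} $p$. By this we mean a smooth function equal to $-c_-$ for $u\le-1$ and to $c_+$ for $u\ge1$, with $p'>0$ on $(-1,1)$. Any smooth function on a compact subinterval of $(-1,1)$, with positive derivative and values in $(-c_-,c_+)$, extends to a profile.

The Taylor coefficients of $\hat\theta X/b_++(1-\hat\theta)Y/b_-$ are affine in $p$. Its first component has linear part $y+(a_0+ap)x$, and the shear $y\mapsto y+a_0x$ removes $a_0$. We arrive at the normal form
\begin{equation}\label{eq-normal}
\begin{aligned}
\dot x&=y+apx+q(p)y^2+O(x^2+|xy|+|y|^3),\\
\dot y&=-p+d(p)x+e(p)y+O(x^2+y^2),
\end{aligned}
\qquad p=p(x/\e),
\end{equation}
where $d(p)=d_0+d_1p$, $e(p)=e_0+e_1p$ and $q(p)$ are affine. The coefficients depend only on $Z$. In the PWL case $q$ and the remainders vanish. Note that $a\neq0$ if and only if the curves $\{X_1=0\}$ and $\{Y_1=0\}$ are transverse at the origin.

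Let $Z$ be PWL and $c\in\{c_+,-c_-\}$. For $p\equiv c$ we have $\ddot x=-c+(e_0+(a+e_1)c)\dot x+O(x)$. Integrating $dx/d\dot x$ gives the half-return map
\[
y\mapsto-y-\tfrac23\,(e_0/c+a+e_1)\,y^2+O(y^3).
\]
Therefore the singularity is a codimension $1$ non-smooth focus if and only if $e_0\ne0$.

\subsection{Statement of results}

The PWL vector field
\begin{equation}\label{eq-center}
X=(y-x,\,-1),\qquad Y=(y+x,\,1)
\end{equation}
has a non-smooth center at the origin. For each $s>0$ it has a periodic orbit $\gamma_s$ through $(0,s)$, see Section \ref{sec-proofA}.

\begin{mtheorem}\label{thm-A}
Let $Z$ be given by \eqref{eq-center} and let $0<s_1<\dots<s_k$. There is a monotonic transition function $\varphi$ with the following properties.
\begin{itemize}
\item[\textbf{(a)}] For every $\e>0$, $Z^\varphi_\e$ has infinitely many hyperbolic limit cycles in the stripe.
\item[\textbf{(b)}] Let $J\subset(0,\infty)$ be a compact interval with $s_1,\dots,s_k$ in its interior. For all small $\e>0$, exactly $k$ periodic orbits of $Z^\varphi_\e$ meet $\{0\}\times J$. They are hyperbolic and converge to $\gamma_{s_1},\dots,\gamma_{s_k}$ as $\e\to0$.
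\end{itemize}
\end{mtheorem}

\begin{mtheorem}\label{thm-B}
Let $Z$ be PWL with an invisible fold-fold of crossing type at the origin and normal form \eqref{eq-normal}.
\begin{itemize}
\item[\textbf{(a)}] Suppose that $a=0$, and that $e_0\ne0$ or $d_0e_1=0$. Then the origin has a neighborhood that contains no limit cycle of $Z^\varphi_\e$, for any monotonic $\varphi$ and any $\e>0$.
\item[\textbf{(b)}] In all other cases, for each small $\e>0$ there is a monotonic $\varphi$ such that $Z^\varphi_\e$ has infinitely many hyperbolic limit cycles in the stripe, at distance $O(\sqrt\e)$ from the origin. Unless $e_0=0\ne ad_1$, one function $\varphi$ serves for all small $\e$.
\end{itemize}
\end{mtheorem}

For a PWL codimension $1$ non-smooth focus the alternative is geometric. If the lines $\{X_1=0\}$ and $\{Y_1=0\}$ coincide, there are no limit cycles near the singularity. If they are distinct, one transition function gives infinitely many for all small $\e$. The focus used in \cite[Section 5.5]{DHP} is of the second kind.

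\begin{mtheorem}\label{thm-C}
Let $Z$ be piecewise smooth with an invisible fold-fold of crossing type at the origin, and let $a\neq0$. There is a monotonic transition function $\varphi$ such that the number of hyperbolic limit cycles of $Z^\varphi_\e$ in the stripe tends to infinity as $\e\to0$.
\end{mtheorem}

Theorem \ref{thm-C} applies in particular to the case $e_0=0\ne ad_1$ of Theorem \ref{thm-B}. In that case we do not know, in general, whether one $\varphi$ can give infinitely many limit cycles for all small $\e$.

\begin{remark}
In \cite{HK1,HKPS} the regularization function is strictly increasing on all of $\R$ and attains its limits only at infinity. The limit cycles in Theorems \ref{thm-A}(a), \ref{thm-B}(b) and \ref{thm-C} involve $\varphi$ only on a compact subinterval of $(-1,1)$. Hence these results also hold with that convention.
\end{remark}

The analogue of Theorem \ref{thm-A}(b) fails for a codimension $1$ focus, even in a smooth family $Z_\alpha$. Indeed, let $J$ be a compact interval of the switching line, slightly above the singularity. Orbits starting in $J$ cross the stripe transversally. So, as $(\e,\alpha)\to0$, the ST return map on $J$ converges to the return map of the focus, which has no fixed point there.

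Degree $2$ is therefore the best possible in the next theorem. Consider the continuous combinations
\begin{align}
\widetilde Z_\alpha&=\big(y-\lambda^2-\lambda^2x,\ \ \alpha-\lambda\big),\label{eq-quadratic}\\
\widetilde Z_\alpha&=\Big(y-\lambda^2-\tfrac12(\alpha-x)\lambda^3-\tfrac12(\alpha+x)\lambda^4,\ \ \alpha-\lambda-x\lambda^2\Big).\label{eq-quartic}
\end{align}
The second is taken from \cite[Section 5.5]{DHP}. For $\alpha=0$, both belong to PWL vector fields $(X,Y)$ with a codimension $1$ non-smooth focus at $(0,1)$, since $e_0=-1$ and $e_0=-\frac12$, respectively.

\begin{mtheorem}\label{thm-D}
Let $\widetilde Z_\alpha$ be \eqref{eq-quadratic} or \eqref{eq-quartic}. There is $\nu>0$ with the following property. For any $1<y_1<\dots<y_k<1+\nu$ there are a monotonic $\varphi$ and a continuous function $\alpha(\e)$, with $\alpha(0)=0$, such that the regularization of $\widetilde Z_{\alpha(\e)}$ has $k$ hyperbolic limit cycles for all small $\e>0$, the $i$-th of which converges to a set containing the arcs of $X$ and $Y$ through $(0,y_i)$.
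\end{mtheorem}

\section{A Li\'enard model with infinitely many limit cycles}\label{sec-lienard}

\subsection{The model}

Let $Z$ be PWL. In \eqref{eq-normal} put $\delta=\sqrt\e$, $x=\e u$ and $y+apx=\delta v$, and divide time by $\delta$. We obtain
\begin{equation}\label{eq-lienard}
\dot u=v,\quad \dot v=-g(u)-\delta f(u)v,\qquad f=-E(p)-(\ell p)',\quad g=p-\delta^2\Gamma(u,p),
\end{equation}
where $p=p(u)$, the prime is $d/du$, and
\begin{equation}\label{eq-data}
E(p)=e(p),\qquad \ell(u)=au,\qquad \Gamma(u,p)=u\big(d(p)-ap\,e(p)\big).
\end{equation}
In this section $E$ and $\Gamma$ are arbitrary polynomials, $\ell$ is an arbitrary affine function, $\delta\ge0$, and $p$ is a smooth function on an open interval $I$. We write $g_p=1-\delta^2\partial_p\Gamma$.

Fix $p_0\in C^\infty(I)$ and $r_0<r_1$ in $I$. We call $\delta\ge0$ \emph{admissible} if, for $p=p_0$, the following conditions hold.
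\begin{itemize}
\item[\textbf{(A1)}] There is $u_*<r_0$ in $I$ with $(u-u_*)g(u)>0$ on $I\setminus\{u_*\}$, and the orbits in $I\times\R$ through $(r,0)$, $r\in[r_0,r_1]$, are closed.
\item[\textbf{(A2)}] If $\delta=0$, then $\oint fv\,du=0$ along these orbits.
\item[\textbf{(A3)}] Either $\ell(r_0)\ne0$, or $\ell\equiv0$ and $gE'(p_0)+fg_p\ne0$ at $u=r_0$.
\end{itemize}
Each of these closed orbits consists of one arc in $\{v>0\}$ and one in $\{v<0\}$, and $r$ is the maximum of $u$ on it.

\subsection{The difference map}

Let $\delta$ be near an admissible value and $p$ near $p_0$. The orbit through $(r,0)$ makes one turn and returns, at a time $T$, to a point $(\Pi(r),0)$. Define
\[
\D(r,\delta;p)=-\int_0^Tf(u)v^2\,dt .
\]
If $G'=g$, the derivative of $v^2/2+G(u)$ along orbits is $-\delta fv^2$. Hence
\begin{equation}\label{eq-energy}
\delta\,\D=G(\Pi(r))-G(r).
\end{equation}
So for $\delta>0$ the simple zeros of $\D$ in $r$ correspond to hyperbolic limit cycles. The functions $\D$ and $\partial_r\D$ depend continuously on $(r,\delta,p)$, with the $C^3$ topology on $p$, and smoothly on finitely many parameters in $p$. If $\delta$ is admissible, then $\D(\cdot,\delta;p_0)=0$ on $[r_0,r_1]$.

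Put $p=p_0+\eta b$. The derivatives of $f$ and $g$ at $\eta=0$ are
\begin{equation}\label{eq-variations}
f_\eta=-\big(E'(p_0)+\ell'\big)b-\ell b',\qquad g_\eta=g_p\,b .
\end{equation}

\begin{lemma}\label{lem-variation}
Let $\delta$ be admissible and $r\in[r_0,r_1]$. Along the closed orbit starting at $(r,0)$ set
\[
\Lambda(t)=\exp\Big(\delta\int_0^tf\,dt\Big),\qquad A_1=\frac{\Lambda-1}{\delta},\qquad A_2=\Lambda v,
\]
with $A_1=\int_0^tf\,dt$ if $\delta=0$. Then $A_1$ and $A_2$ are $T$-periodic, and
\[
\partial_\eta\D\big|_{\eta=0}=-\oint(A_1g_\eta+A_2f_\eta)\,du .
\]
\end{lemma}

\begin{proof}
First let $\delta>0$, not necessarily admissible. Let $\omega$ be the determinant formed by the vector field and the $\eta$-derivative of the solution. Then
\[
\dot\omega=-\delta f\omega-v(g_\eta+\delta f_\eta v),\qquad\omega(0)=0,\qquad\omega(T)=g(\Pi)\,\partial_\eta\Pi .
\]
Differentiating \eqref{eq-energy} gives $\delta\,\partial_\eta\D=\omega(T)+\int_0^Tg_\eta v\,dt$. With $\widetilde\Lambda=\Lambda/\Lambda(T)$, this reads
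\[
\partial_\eta\D=-\int_0^T\Big(\frac{\widetilde\Lambda-1}{\delta}\,g_\eta+\widetilde\Lambda v f_\eta\Big)v\,dt .
\]
The formula extends to $\delta=0$ by continuity.

It remains to show that $\int_0^Tf\,dt=0$ for admissible $\delta$. For $\delta>0$ this follows from $1=\Pi'(r)=1/\Lambda(T)$. For $\delta=0$, the integral $\oint fv\,du$ equals the integral of $f$ over the region enclosed by the orbit. Its derivative with respect to the energy is $\int_0^Tf\,dt$, which vanishes by (A2).
\end{proof}

\subsection{Creating limit cycles}

\begin{lemma}\label{lem-one}
Let $K$ be a compact set of admissible values. For every small $\rho>0$ there are a smooth function $b$ supported in $[r_0+\rho/2,r_0+\rho]$ and a compact interval $J\subset(r_0+\rho,r_0+3\rho)$ such that, for all small $\eta>0$, the function $p=p_0+\eta b$ has the following property.
\begin{itemize}
\item[\textbf{(P)}] For each $\delta\in K$, the arcs that define $\D$ on $J$ lie in $\{u<r_0+3\rho\}$, $\partial_r\D$ has no zero on $J$, and $\D$ has opposite signs at the endpoints of $J$.
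\end{itemize}
\end{lemma}

\begin{proof}
Near the turning point $(r,0)$ write $r-u(t)=\sigma^2$, where $\sigma=t\sqrt{g(r)/2}+O(t^2)$. Then $t=t(\sigma,r,\delta)$ is smooth. The point of the orbit over $u$ corresponds to $-\sqrt{r-u}$ on the upper arc and to $+\sqrt{r-u}$ on the lower arc. We have
\[
A_i(t(\sigma))-A_i(t(-\sigma))=2\sqrt{2/g(r)}\,\dot A_i(0)\,\sigma+O(\sigma^2),
\]
with $\dot A_1(0)=f(r)$ and $\dot A_2(0)=-g(r)$. Thus, for $r$ near $r_0$ and $b$ supported in $(r_0,r)$, Lemma \ref{lem-variation} gives
\begin{equation}\label{eq-kernel}
\partial_\eta\D\big|_{\eta=0}=2\sqrt{2/g(r)}\int\big(B_1g_\eta-B_2f_\eta\big)\sqrt{r-u}\,du .
\end{equation}
Here $B_1$ and $B_2$ are smooth functions of $(\sqrt{r-u},r,\delta)$, equal to $f(r)$ and $g(r)$ when the first argument is $0$.

Take $b(u)=b_*((u-r_0)/\rho)$, with $b_*$ supported in $[\frac12,1]$, and $r=r_0+\rho R$, with $R\in[\frac32,\frac52]$. Insert \eqref{eq-variations} in \eqref{eq-kernel}. If $\ell(r_0)\ne0$, the term $\ell b'$ dominates; we integrate it by parts and set $\gamma=-\frac12$. If $\ell\equiv0$, the leading coefficient of $b$ is $gE'(p_0)+fg_p$, and we set $\gamma=\frac12$. In both cases
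\[
\partial_\eta\D\big|_{\eta=0}=\rho^{1+\gamma}\big(C(\delta)\,m(R)+O(\sqrt\rho)\big),\qquad m(R)=\int b_*(s)(R-s)^\gamma ds ,
\]
where $C$ is continuous and, by (A3), has no zero. Since $R-s\ge\frac12$ on the support of $b_*$, the estimate holds in $C^1$ with respect to $R$, uniformly for $\delta\in K$.

The functions $(2-s)^\gamma$ and $(2-s)^{\gamma-1}$ are linearly independent. So we can fix $b_*$ with $m(2)=0\ne m'(2)$. Take a small compact interval centered at $R=2$ on which $m'\ne0$, and let $J$ be the corresponding interval in $r$. For small $\rho$, the function $\partial_\eta\D|_{\eta=0}$ has nonzero derivative on $J$ and changes sign there, for all $\delta\in K$. Since $\D=\eta\,\partial_\eta\D|_{\eta=0}+O(\eta^2)$ in $C^1(J)$, uniformly on $K$, property (P) holds for small $\eta>0$.
\end{proof}

\begin{proposition}\label{prop-infinite}
Let $K$ be an interval, possibly a single point, of admissible values, and let $\tau>0$. There is a smooth function $\beta$ supported in $[r_0,r_1]$, with $\|\beta\|_{C^1}<\tau$, such that $\D(\cdot,\delta;p_0+\beta)$ has infinitely many simple zeros for every $\delta\in K$. These zeros accumulate at $r_0$.
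\end{proposition}

\begin{proof}
Write $K$ as an increasing union of compact sets $K_n$, $n\ge1$. Apply Lemma \ref{lem-one} to $K_n$ with numbers $\rho_n$ such that $r_0+3\rho_1<r_1$ and $\rho_{n+1}<\rho_n/6$. This gives functions $b_n$ and disjoint intervals $J_n$.

Choose $\eta_1,\eta_2,\dots>0$ successively, so small that $p_0+\eta_nb_n$ has property (P) for $(K_n,J_n,\rho_n)$ and
\[
\|\eta_nb_n\|_{C^{n+2}}<2^{-n}\min\{\tau,\tau_1,\dots,\tau_{n-1}\}.
\]
Here $\tau_j>0$ is such that the $j$-th property (P) persists under perturbations of $C^3$ norm less than $\tau_j$. It exists because $K_j\times J_j$ is compact.

The function $\beta=\sum\eta_nb_n$ is smooth, and $p_0+\sum_{j\ge n}\eta_jb_j$ has the $n$-th property (P). The functions $b_j$ with $j<n$ vanish on $\{u<r_0+3\rho_n\}$, so they do not affect the arcs in question. Hence $\D(\cdot,\delta;p_0+\beta)$ has a simple zero in $J_n$ whenever $\delta\in K_n$. Each $\delta\in K$ belongs to $K_n$ for all large $n$.
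\end{proof}

\section{Limit cycles inside the stripe}\label{sec-small}

\subsection{Proof of Theorem \ref{thm-B}}

\textbf{Item (a).} Let $a=0$ and $e_0\ne0$. The divergence of the normal form multiplied by $\exp(e_1y)$ is
\[
\exp(e_1y)\big(e_0+e_1(d(p)x+e(p)y)\big).
\]
Since $-c_-\le p\le c_+$, it has no zero in a disc independent of $\varphi$ and $\e$. Dulac's criterion excludes periodic orbits in this disc.

If $a=e_0=e_1=0$, the normal form is Hamiltonian and has no limit cycles.

Finally let $a=e_0=d_0=0$, so that $\dot x=y$ and $\dot y=-p\,(1-d_1x-e_1y)$. Let $U$ be a square centered at the origin on which $|d_1x|+|e_1y|<1$. A periodic orbit in $U$ surrounds an equilibrium. This must be $(x_*,0)$, where $x_*$ is the zero of $p(x/\e)$. Put $A=1-d_1x_*$ and
\[
H=\frac1A\int_{x_*}^xp(s/\e)(1-d_1s)\,ds+\int_0^y\frac{s\,ds}{A-e_1s},\qquad\text{so that}\qquad
\dot H=\frac{d_1e_1\,(x-x_*)\,p\,y^2}{A(A-e_1y)} .
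\]
We have $(x-x_*)p>0$ for $x\neq x_*$. If $d_1e_1\ne0$, then $H$ is strictly monotone along non-constant orbits in $U$. Otherwise $H$ is a first integral with a single critical point. In both cases $U$ contains no limit cycle.

\smallskip
\textbf{Item (b).} We use \eqref{eq-lienard} with the data \eqref{eq-data}. In each case we give a function $p_0$ near a point $u_0\in(-1,1)$, with $p_0(u_0)=0<p_0'(u_0)$. Note that, if $f=\kappa g$ for a constant $\kappa$, then \eqref{eq-lienard} has the first integral
\begin{equation}\label{eq-first-integral}
G(u)+\int_0^v\frac{s\,ds}{1+\delta\kappa s},
\end{equation}
and hence $\Pi$ is the identity.

\emph{Case 1: $ae_0\ne0$.} Let $u_0=-\frac12\operatorname{sgn}(ae_0)$ and let $p_0$ solve
\begin{equation}\label{eq-ode}
aup_0'+ap_0+E(p_0)=0,\qquad p_0(u_0)=0 .
\end{equation}
Then $p_0'(u_0)=-e_0/(au_0)>0$, and $f\equiv0$.

\emph{Case 2: $a\ne0$ and $e_0=d_1=0$.} Let $u_0=0$ and $p_0=u$. Then $f$ and $g$ are odd, so \eqref{eq-lienard} is invariant under $(u,t)\mapsto(-u,-t)$.

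\emph{Case 3: $a=e_0=0$ and $d_0e_1\ne0$.} Let $u_0=0$ and $p_0=d_0u/(d_0-d_1u)$. Then $u\,d(p_0)=d_0p_0$. So $g=(1-\delta^2d_0)p_0$ and $f=-e_1p_0$ are proportional. Moreover $gE'(p_0)+fg_p=-d_0e_1\delta^2u$.

In these three cases take an interval $I\ni u_0$ with $\bar I\subset(-1,1)$, such that $p_0'>0$ and $-c_-<p_0<c_+$ on $\bar I$. Take $u_0<r_0<r_1$ so close to $u_0$ that $r_0\neq0$ and (A1) holds for $\delta=0$. For small $\delta>0$, the function $g$ is increasing with a zero near $u_0$, and $\Pi$ is defined on $[r_0,r_1]$. It is the identity, by \eqref{eq-first-integral} or by the symmetry. Condition (A3) holds because $\ell(r_0)=ar_0\ne0$ in Cases 1 and 2, and by the last formula in Case 3.

Thus an interval $K=(0,\delta_0]$ is admissible. Apply Proposition \ref{prop-infinite} with $\tau$ so small that $p_0+\beta$ extends to a profile. This profile gives infinitely many hyperbolic limit cycles for every $\e\in(0,\delta_0^2]$. They stay in a bounded region of the $(u,v)$-plane, with $u\in I$, so $|x|<\e$ and $y=O(\sqrt\e)$ on them.

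\emph{Case 4: $e_0=0\ne ad_1$.} Fix a small $\e$ and put $\kappa=-(e_1+2a)/(1-\e d_0)$. For $p_0=uz(u)$, the equation $f=\kappa g$ reads
\[
auz'=\kappa\e\big(-d_0(z-1)+d_1uz-ae_1u^2z^2\big).
\]
The Briot--Bouquet theorem \cite[Section 11.1]{Hille} states that an analytic equation $uz'=\Phi(u,z)$, with $\Phi(0,1)=0$ and $\partial_z\Phi(0,1)$ not a positive integer, has an analytic solution with $z(0)=1$. It applies here because $|\kappa\e d_0/a|<1$.

Now $p_0'(0)=1$ and $g'(0)=1-\e d_0>0$. By \eqref{eq-first-integral}, $\delta=\sqrt\e$ is admissible for a small interval $I$ around $0$ and small $0<r_0<r_1$. We conclude as before, with $K=\{\delta\}$. \qed

\begin{remark}
If the two folds are allowed to separate, as they are in \cite{BLS,DHP,KH}, then \emph{every} PWL codimension $1$ non-smooth focus produces infinitely many limit cycles. Only the case $a=0\ne e_0$ needs an argument. In normal coordinates, replace $X$ by $X-(e_0(c_++c_-)\e,\,0)$. Then $\dot x=y-e_0\e(p+c_-)$. With $\dot x=\delta v$ we obtain \eqref{eq-lienard} with $E=e$, $\ell\equiv-e_0$ and $\Gamma=u\,d(p)+e_0(p+c_-)e(p)$. The solution of $e_0p_0'=e(p_0)$, $p_0(0)=0$, has $p_0'(0)=1$ and gives $f\equiv0$. The argument of Case 1 applies.
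\end{remark}

\subsection{Proof of Theorem \ref{thm-C}}

In \eqref{eq-normal} put $x=\delta^2u$ and $y=\delta v$, and divide time by $\delta$. We get a system that is smooth in $(u,v,\delta)$:
\[
\dot u=v+\delta\big(apu+q(p)v^2\big)+O(\delta^2),\qquad \dot v=-p+\delta e(p)v+O(\delta^2).
\]
For $\delta=0$ it has the Hamiltonian $v^2/2+\int p\,du$. The first Melnikov function is
\[
\oint\big(ap^2u+(pq(p)+e(p))v^2\big)dt=\oint\big((aup)'+E(p)\big)v\,du,\qquad E(p)=e(p)+pq(p),
\]
where we used $p\,dt=-dv$ and integrated by parts. This is $\D(r,0;p)$ for the model \eqref{eq-lienard} with $\ell=au$, $\Gamma=0$ and this $E$. Write $E=e_0+E_1p+E_2p^2$.

If $e_0\ne0$, define $p_0$ by \eqref{eq-ode}, so that $f\equiv0$. If $e_0=0$, take $u_0=0$ and $p_0=au/(a+E_2u)$. Then $aup_0'=ap_0-E_2p_0^2$, so $f=-(E_1+2a)p_0$. Hence $\oint fv\,du=(E_1+2a)\oint v^2dv=0$.

In both cases $\delta=0$ is admissible, with $I$, $r_0$, $r_1$ chosen as above. Proposition \ref{prop-infinite}, with $K=\{0\}$, gives a profile whose Melnikov function has infinitely many simple zeros. By the implicit function theorem, any $k$ of them give $k$ hyperbolic limit cycles for all small $\delta>0$. \qed

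\section{Analysis of the center}\label{sec-center}

In this section $Z$ is given by \eqref{eq-center}, and its regularization is \eqref{eq-example}. Away from $y=0$, the orbits cross the right half of the stripe as solutions of
\begin{equation}\label{eq-crossing}
\frac{dy}{du}=-\frac{\e\psi(u)}{y-\e u\psi(u)},\qquad 0\le u\le1,
\end{equation}
with $x=\e u$ and $\psi=\varphi$. In the left half, $x=-\e u$ gives the same equation with $\psi(u)=-\varphi(-u)$. We show that the Taylor expansion in $\e$ of the solution map can be moved freely by changing $\psi$.

\subsection{A group of truncated transition maps}

Fix $n\ge2$ and compute modulo $\e^{n+1}$. The expressions
\[
h(y)=y+\sum_{j\ge1,\ i\ge0,\ i+j\le n}c_{j,i}\,\e^{i+j}y^{1-2j-i}
\]
form a unipotent Lie group under composition. Its Lie algebra is spanned by the vector fields $L_{j,i}=\e^{i+j}y^{1-2j-i}\partial_y$, and
\[
[L_{j,i},L_{j',i'}]=(2j+i-2j'-i')\,L_{j+j',i+i'} .
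\]
Let $\h$ be the span of $L_{1,0},\dots,L_{1,n-1}$. Let $\g$ be the span of $L_{1,0}$ and all $L_{j,i}$ with $i,j\ge1$. Since $[L_{1,0},L_{j,i}]=(2-2j-i)L_{j+1,i}$, the space $\g$ is the Lie algebra generated by $\h$. Let $\G=\exp\g$ be the corresponding subgroup. Taking $i+j=n$, we see that
\begin{equation}\label{eq-top}
\e^nR(y)\partial_y\in\g\quad\text{for all}\quad R\in\operatorname{span}\{y^{-n},y^{-n-1},\dots,y^{2-2n}\}.
\end{equation}

The right-hand side of \eqref{eq-crossing} is the vector field $V(u,\psi(u))$, where
\[
V(u,z)=-\sum_{i=0}^{n-1}u^iz^{i+1}L_{1,i}.
\]
For fixed $u\ne0$, each of the families $\{V(u,z)\}_{z\in\R}$ and $\{\partial_zV(u,z)\}_{z\in\R}$ spans $\h$.

For a bounded measurable $\psi$, let $h_\psi(u)$ be the Taylor polynomial in $\e$ of the map $y(0)\mapsto y(u)$. It belongs to $\G$, because $V$ takes values in $\g$. It is the same for $y>0$ and for $y<0$. Its coefficients are finite sums of iterated integrals of polynomials in $u$ and $\psi(u)$.

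For $h\in\G$, the pullback $h^*Q=(Q\circ h)/\partial_yh$ is an automorphism of $\g$, and it depends polynomially on the coefficients of $h$. Direct differentiation gives
\begin{equation}\label{eq-pullback}
\frac{d}{du}\,h_\psi(u)^*Q=h_\psi(u)^*\big[V(u,\psi(u)),Q\big].
\end{equation}
The variational equation of \eqref{eq-crossing} gives
\begin{equation}\label{eq-differential}
\frac{d}{d\eta}\Big|_{\eta=0}h_{\psi+\eta b}(1)=\partial_yh_\psi(1)\int_0^1b(u)W_\psi(u)\,du,
\qquad W_\psi(u)=h_\psi(u)^*\partial_zV(u,\psi(u)).
\end{equation}
Multiplication by $\partial_yh$ identifies $\g$ with the tangent space of $\G$ at $h$.

\begin{lemma}\label{lem-span}
There is a step function $\psi$ such that the vectors $W_\psi(u)$, $0<u<1$, span $\g$.
\end{lemma}

\begin{proof}
We take step functions to be right-continuous. Choose a step function $\psi$ and $u_*\in(0,1)$ so that $\mathfrak w=\operatorname{span}\{W_\psi(u):0<u<u_*\}$ has the largest possible dimension. Let $\mathcal E$ be the set of step functions equal to $\psi$ on $[0,u_*)$. By maximality, $W_\chi(u)\in\mathfrak w$ for all $\chi\in\mathcal E$ and $u\in(0,1)$. Define the subspace
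\[
\mathfrak k=\{Q\in\g:\ h_\chi(u)^*Q\in\mathfrak w\ \text{ for all }\chi\in\mathcal E,\ u\in[u_*,1)\}.
\]

Given such $\chi$ and $u$, we may replace $\chi$ by any constant $z$ on $[u,1]$. This keeps $\chi$ in $\mathcal E$ and does not change $h_\chi(u)$. It follows that $h_\chi(u)^*\partial_zV(u,z)\in\mathfrak w$ for all $z$, and so $\h\subset\mathfrak k$.

If $Q\in\mathfrak k$, we make the same replacement and differentiate from the right. By \eqref{eq-pullback}, $h_\chi(u)^*[V(u,z),Q]\in\mathfrak w$ for all $z$. Hence $[\h,\mathfrak k]\subset\mathfrak k$. Since $\h$ generates $\g$, we get $\mathfrak k=\g$. As $h_\chi(u)^*$ is invertible, $\mathfrak w=\g$.
\end{proof}

\subsection{Restoring monotonicity}

By a \emph{half transition function} we mean the restriction to $[0,1]$ of a monotonic transition function that vanishes at $0$.

\begin{proposition}\label{prop-open}
There are a half transition function $\psi_1$, numbers $\nu,\tau>0$ and a neighborhood $\mathcal V$ of the identity in $\G$ such that $\psi_1(u)=u$ on $[0,\nu]$ and the following holds. For every $S\in\mathcal V$ and every smooth $\beta$ supported in $(0,\nu)$ with $\|\beta\|_{C^1}<\tau$, there is a half transition function $\psi$ with
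\[
\psi(u)=u+\beta(u)\ \text{ on }[0,\nu],\qquad h_\psi(1)=S\circ h_{\psi_1}(1).
\]
\end{proposition}

\begin{proof}
Let $M=\dim\g$. By Lemma \ref{lem-span} there are $u_1,\dots,u_M\in(0,1)$ such that
\[
\Delta(\chi)=\det\big(W_\chi(u_1),\dots,W_\chi(u_M)\big)
\]
is nonzero for some step function $\chi$. The number $\Delta(\chi)$ is a polynomial in the values $\chi(u_i)$ and in finitely many iterated integrals.

Fix a half transition function $\psi_0$ equal to $u$ near $0$. Approximate the step function boundedly in $L^1$, keeping its values at the points $u_i$. We get a smooth $\tilde\psi$, equal to $\psi_0$ near $0$ and near $1$, with $\Delta(\tilde\psi)\ne0$. The function
\[
s\mapsto\Delta\big(\psi_0+s(\tilde\psi-\psi_0)\big)
\]
is a polynomial that does not vanish at $s=1$. So it is nonzero for all small $s>0$. For such $s$, the function $\psi_1=\psi_0+s(\tilde\psi-\psi_0)$ is a half transition function, because $\tilde\psi-\psi_0$ has compact support in $(0,1)$.

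The continuous curve $W_{\psi_1}$ spans $\g$. Hence there are $b_1,\dots,b_M\in C_c^\infty(0,1)$ such that the vectors $\int b_iW_{\psi_1}du$ form a basis of $\g$. Choose $\nu$ so that $\psi_1=u$ and all $b_i=0$ on $[0,\nu]$. By \eqref{eq-differential}, the map
\[
(\eta_1,\dots,\eta_M)\mapsto h_{\psi_1+\beta+\sum\eta_ib_i}(1)\in\G
\]
is a local diffeomorphism at $0$ when $\beta=0$. It depends continuously on $\beta$ in the $C^1$ topology. The inverse function theorem with parameters gives $\mathcal V$ and $\tau$. The function $\psi=\psi_1+\beta+\sum\eta_ib_i$ is a half transition function when $\beta$ and the $\eta_i$ are small.
\end{proof}

\subsection{Proof of Theorem \ref{thm-A}}\label{sec-proofA}

Put $w=y-|x|$. For $x\ge\e$ we have $\dot x=w$ and $\dot w=-(1+w)$. For $x\le-\e$ we have $\dot x=w$ and $\dot w=1+w$. In both regions $|x|+w-\ln(1+w)$ is a first integral. Define $P:(0,\infty)\to(-1,0)$ by
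\[
P(w)-\ln(1+P(w))=w-\ln(1+w).
\]
Then $P$ is smooth and $P'<0$. In the coordinate $w$, it is both the forward half-return map of $X$ on $\{x=\e\}$ and the backward half-return map of $Y$ on $\{x=-\e\}$. For $\e=0$ this shows that the orbits $\gamma_s$ are closed.

Let $n=2k+2$ and
\[
R(w)=w^{2-2n}\prod_{i=1}^k(w-s_i)\big(w-P(s_i)\big).
\]
The exponents in $R$ range from $2-2n$ to $-n$, so \eqref{eq-top} applies. Take $\psi_1,\nu,\tau,\mathcal V$ from Proposition \ref{prop-open}. Fix $\theta>0$ so small that $S(y)=y+\theta\e^nR(y)$ belongs to $\mathcal V$.

System \eqref{eq-example} is in normal form, with $p=\varphi$, $a=-1$ and $d=e=0$. For $p_0=u$ on $I=(-\nu,\nu)$, system \eqref{eq-lienard} has $f=2u$ and $g=u$. It has the first integral \eqref{eq-first-integral} with $\kappa=2$. The integral in $v$ tends to $+\infty$ at both ends of $(-1/(2\delta),\infty)$. So, for every $\delta>0$, the orbit through $(r,0)$ is closed and lies in $\{|u|\le r\}$. Thus $K=(0,\infty)$ is admissible, with $r_0=\nu/3$ and $r_1=\nu/2$.

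Let $\beta$ be given by Proposition \ref{prop-infinite} for these data and $\tau$. Let $\psi$ be given by Proposition \ref{prop-open} for $S$ and $\beta$. Define
\[
\varphi(u)=\psi(u)\ \text{ on }[0,1],\qquad \varphi(u)=-\psi_1(-u)\ \text{ on }[-1,0].
\]
This extends to a monotonic transition function, equal to $u+\beta$ on $(-\nu,\nu)$. Item (a) follows from Proposition \ref{prop-infinite}.

We turn to item (b). Let $T_\e$ send the value of $w$ at $x=-\e$ to its value at $x=\e$, along an orbit that crosses the stripe in either direction. On compact subsets of $\R\setminus\{0\}$, this map is smooth in $(w,\e)$ up to $\e=0$. In the coordinate $y$, its Taylor polynomial is $h_\psi(1)\circ h_{\psi_1}(1)^{-1}=S$. Since $y=w+\e$ on both lines,
\[
T_\e(w)=w+\theta\e^nR(w)+O(\e^{n+1}).
\]

For small $\e$, every orbit that meets $\{0\}\times J$ crosses $\{x=-\e\}$ with $w$ in a slightly larger compact interval $J'\subset(0,\infty)$. The return map there is $P^{-1}\circ T_\e^{-1}\circ P\circ T_\e$. Periodic orbits therefore correspond to zeros of $P\circ T_\e-T_\e\circ P$, and simple zeros give hyperbolic ones. In $C^1(J')$ we have
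\begin{equation}\label{eq-limit}
\frac{P\circ T_\e-T_\e\circ P}{\theta\e^n}=P'R-R\circ P+O(\e).
\end{equation}

For $w>0$, the factor $w-P(s_i)$ is positive. The factors $P(w)-s_i$ and $(P(w)-P(s_i))/(w-s_i)$ are smooth and negative. Hence both $R(w)$ and $R(P(w))$ equal $\prod(w-s_i)$ times a smooth positive function. Since $P'<0$, the function $P'R-R\circ P$ equals $\prod(w-s_i)$ times a smooth negative function. By \eqref{eq-limit}, for small $\e$ there are exactly $k$ zeros in $J'$. They are simple and converge to $s_1,\dots,s_k$. \qed

\section{Analysis of the focus}\label{sec-focus}

\subsection{The slow divergence criterion}

We use a special case of part (b) of the terminal case theorem in \cite[Section 5.3]{DHP}; our $\e$ is the square of the one used there. Let
\[
\widetilde Z_\alpha=\big(y-\lambda^2+A_\alpha(\lambda,x),\ \alpha-\lambda+B_\alpha(\lambda,x,y)\big),
\]
where $A_\alpha$ lies in the ideal $(\lambda,x)^3$ of smooth functions and $B_\alpha$ lies in $(\lambda,x)^2+(y)$. Assume that $A_0$ and $B_0$ vanish on $\{x=0\}$. Both \eqref{eq-quadratic} and \eqref{eq-quartic} are of this form. Let $\varphi$ be monotonic with $\varphi(0)=0$. Then the standing assumptions of \cite[Section 3.2]{DHP} hold. For $0<h<1$, the slow divergence integrals are
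\[
I^\pm(h)=-4\int_0^{u^\pm(h)}\varphi(u)\varphi'(u)^2\,du,\qquad\text{where }\varphi(u^\pm(h))=\pm\sqrt h .
\]

\begin{proposition}[\cite{DHP}]\label{prop-DHP}
Let $\sigma\subset(1,\infty)$ be a bounded open interval. Assume that, for $\alpha=0$, the half-return maps $\xi_X,\xi_Y$ are defined on $\bar\sigma$ with values in $(0,1)$. Suppose that $I^+\circ\xi_X-I^-\circ\xi_Y$ has exactly $k$ zeros $y_1,\dots,y_k$ in $\sigma$, all simple. Then there is a continuous function $\alpha(\e)$, with $\alpha(0)=0$, such that the regularization of $\widetilde Z_{\alpha(\e)}$ has, for small $\e>0$, a hyperbolic limit cycle Hausdorff close to the canard cycle through $(0,y_i)$, for each $i$. This canard cycle contains the arcs of $X$ and $Y$ through $(0,y_i)$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm-D}}

Choose $\nu$ so that $\xi_X$ and $\xi_Y$ are defined on $(1,1+\nu)$, with negative derivatives and values in $(0,\frac12)$. Let $\sigma$ be an open interval containing $y_1,\dots,y_k$, with $\bar\sigma\subset(1,1+\nu)$. For small $\eta>0$, the formula
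\[
\Theta(\xi_X(y))=\xi_Y(y)+\eta\prod_{i=1}^k(y-y_i),\qquad y\in\bar\sigma,
\]
defines a positive function $\Theta$ with positive derivative on a compact subinterval of $(0,\frac12)$. Extend it smoothly to $[0,\frac12]$ so that $\Theta'>0$, and $\Theta(h)=h$ near $0$.

For $L>0$, define $\varphi$ near $0$ by $\varphi(0)=0$ and
\[
\varphi'=L\,\Theta'(\varphi^2)\ \text{ for }u\ge0,\qquad \varphi'=L\ \text{ for }u\le0,
\]
as long as $\varphi^2\le\frac12$. This function is smooth. For large $L$ its domain is a compact subinterval of $(-1,1)$, so it extends to a monotonic transition function.

The substitution $h=\varphi^2$ gives $I^+(h)=-2L\Theta(h)$ and $I^-(h)=-2Lh$ for $h\le\frac12$. Therefore
\[
I^+(\xi_X(y))-I^-(\xi_Y(y))=-2L\eta\prod_{i=1}^k(y-y_i)\qquad\text{on }\sigma,
\]
and Proposition \ref{prop-DHP} completes the proof. \qed

\end{document}
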